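\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cc}{\mathfrak c}
\newcommand{\e}{\epsilon}
\newcommand{\hull}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1}}

\begin{document}
\title{Tree-graded asymptotic cones up to homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition, in terms of their pieces, for two asymptotic cones of groups containing cut-points to be homeomorphic. The condition is much weaker than bilipschitz equivalence of the pieces. For groups hyperbolic relative to virtually nilpotent subgroups it only involves Hirsch lengths. In general it cannot be replaced by homeomorphism of the pieces: we construct a group $H$ whose asymptotic cones are all homeomorphic, while $H*\Z$ has continuum many non-homeomorphic cones.
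\end{abstract}

\section*{Introduction}

An asymptotic cone $C(G,\nu)$ of a finitely generated group $G$ records the geometry of $G$ at one infinitely large scale $\nu$. Many groups, among them all relatively hyperbolic groups, have cones with cut-points. Dru\c tu and Sapir \cite{DS} showed that such a cone is tree-graded. It is assembled in a tree-like pattern from its \emph{pieces}, the maximal path-connected subsets with more than one point and no cut-points of their own.

The pieces determine the bilipschitz type of the cone. Sisto \cite[Theorems 0.1 and 0.2]{Si2} proved that cones of relatively hyperbolic groups are bilipschitz equivalent if the cones of their peripheral subgroups are. He also proved that cones with cut-points are bilipschitz equivalent if their pieces are, with uniform constants. Osin and Sapir \cite{OS} independently obtained the first result, and the second under the Continuum Hypothesis.

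We consider the topological type. One might expect it to depend only on the topological types of the pieces. However, an arc can cross infinitely many pieces, and the distances it covers in them must be summable in both cones. So the topology of a cone retains some metric information about its pieces, and we determine exactly what this information is.

\subsection*{Main results}

A \emph{gauge} is a continuous concave function $\alpha:[0,\infty)\to[0,\infty)$ with $\alpha(0)=0$ and $\alpha(r)\ge r$. In a pointed metric space let $|x|$ be the distance from $x$ to the basepoint, and let $\|x\|=\min\{1,|x|\}$. A pointed homeomorphism $f$ has \emph{type} $(\alpha,\beta)$ if
\[\|f(x)\|\le\alpha(\|x\|)\quad\text{and}\quad\|x\|\le\beta(\|f(x)\|)\qquad\text{for all }x.\]

\begin{defn}\label{matched}
Two families $\mathcal P_0,\mathcal P_1$ of pointed metric spaces are \emph{matched} if there are $L\ge1$ and a gauge $\Omega$ with the following property. For all gauges $\alpha,\beta$ with $\max\{\alpha,\beta\}\ge\Omega$, each member of $\mathcal P_0$ has a homeomorphism of type $(L\alpha,L\beta)$ onto a member of $\mathcal P_1$, and each member of $\mathcal P_1$ is the image of a member of $\mathcal P_0$ under such a homeomorphism.
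\end{defn}

Informally, at each scale we may ask for $f$ or for $f^{-1}$ to be Lipschitz at the basepoint, but not for both. A \emph{pointed piece} is a piece with any one of its points as basepoint.

\begin{thm}\label{main}
Let $X_0,X_1$ be asymptotic cones of finitely generated, non-virtually cyclic groups, both containing cut-points. Then $X_0$ and $X_1$ are homeomorphic if and only if their families of pointed pieces are matched.
\end{thm}

The pieces need not be homogeneous, and the Continuum Hypothesis is not used. As an illustration, there are at most two homeomorphism types of cones whose pieces are circles, whatever their lengths (Corollary~\ref{circles}).

Call a pointed space \emph{flexible} if, after a bilipschitz change of metric, for every homeomorphism $\phi$ of $[0,\infty)$ it has a self-homeomorphism $g$ with $|g(x)|=\phi(|x|)$. Peripheral subgroups are assumed to be infinite and of infinite index.

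\begin{thm}\label{relhyp}
For $i=0,1$ let $G_i$ be non-virtually cyclic and hyperbolic relative to $\mathcal H_i$, and let $\mathcal C_i=\{C(H,\nu_i):H\in\mathcal H_i\}$.
\begin{enumerate}
\item $C(G_0,\nu_0)$ and $C(G_1,\nu_1)$ are homeomorphic if and only if the pointed pieces of the members of $\mathcal C_0$ are matched with those of the members of $\mathcal C_1$.
\item This holds if each member of either family, other than a real tree, is homeomorphic to a member of the other family, and for each such pair one of the following is true: the homeomorphism is bilipschitz at one point, the two spaces have cut-points, or one of them is flexible.
\item If all peripheral subgroups are virtually nilpotent, it holds if and only if the same Hirsch lengths $h\ge2$ occur in $\mathcal H_0$ and in $\mathcal H_1$.
\end{enumerate}
\end{thm}

The extra hypothesis in (2) cannot be dropped, even for a peripheral subgroup with a unique cone.

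\begin{thm}\label{example}
There is a $2$-generated group $H$ all of whose asymptotic cones are homeomorphic, such that $H*\Z$ has continuum many pairwise non-homeomorphic asymptotic cones.
\end{thm}

Corollary 1.6 of \cite{OS} states that uniqueness of the cone passes from the peripheral subgroups to the whole group, both up to bilipschitz equivalence and up to homeomorphism. Theorem~\ref{example} is a counterexample to the second assertion; the first is not affected. The topological description of the cones of rank one lattices stated in \cite[Example 1.5]{OS} is correct, by Theorem~\ref{relhyp}(3). Our presentation of $H$ is infinite, and we do not know of a finitely presented example.

The saturation arguments of Section~\ref{patterns} are adapted from \cite{Si2}. The transfinite construction of maps follows \cite{DP,OS,Si2}, and Lemma~\ref{lippoint} is an argument in the style of Ekeland's principle \cite{Ek}. The group $H$ is modelled on the central extensions of Olshanskii, Osin and Sapir \cite{OOS}, who obtained a cone that is the product of a tree and a circle.

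\section{Nonstandard extensions and asymptotic cones}

Groups are finitely generated and carry a word metric. Nonstandard extensions are ultrapowers over $\N$, and different cones may come from different ultrafilters. We use transfer, overspill and saturation \cite{Go}. The last says that countably many internal conditions on countably many unknowns can be met if any finitely many can. An infinite hyperfinite set has cardinality $\cc=2^{\aleph_0}$.

Given an infinite $\nu$, let $\widehat G=\{g\in{}^*G:|g|\in O(\nu)\}$. The cone $C(G,\nu)$ is $\widehat G$ with the pseudometric $st(d/\nu)$, modulo distance zero. It is complete and geodesic, it has at most $\cc$ points, and $\widehat G$ acts on it transitively by isometries.

In a geodesic space, let $S(x,y)$ be the set of points lying on every path from $x$ to $y$. In a cone this set has an internal description. For $N\in{}^*\N$, let $\sigma_N(x,z,y)$ say that there is no sequence $x=w_0,\dots,w_N=y$ in ${}^*G$ with
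\[d(w_k,w_{k+1})+\nu/N\le d(w_k,z)\le N\nu\qquad\text{for all }k<N.\]
Repeating $w_0$ shows that $\sigma_N$ gets stronger as $N$ grows. For finite $N$, such a sequence yields a path in the cone at distance at least $1/N$ from $[z]$. Conversely, subdividing a path that avoids $[z]$ yields such a sequence. Hence
\begin{equation}\label{sep}
[z]\in S([x],[y])\iff\sigma_N(x,z,y)\text{ holds for all finite }N.
\end{equation}

\section{Tree-graded spaces}

Let $X$ be a complete geodesic space. We use the following facts from \cite[Section 2]{DS}.
\begin{enumerate}
\item[(F1)] Pieces are closed and convex, and two of them share at most one point. Each non-degenerate path-connected set without cut-points lies in a piece. A space without pieces is a real tree.
\item[(F2)] Each $x$ has a unique nearest point $\pi_P(x)$ in a piece $P$, and all paths from $x$ to $P$ contain it. The map $\pi_P$ is constant on other pieces and on paths missing $P$. If $\pi_P(x)\neq\pi_P(y)$, both points lie in $S(x,y)$, and we say that $(x,y)$ \emph{crosses} $P$.
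\item[(F3)] $S(x,y)$ is obtained from any geodesic $[x,y]$ by deleting the open segments from $\pi_P(x)$ to $\pi_P(y)$, for $P$ crossed by $(x,y)$.
\end{enumerate}
The \emph{directions} at $p$ are the components of $X\setminus\{p\}$. The \emph{hull} $\hull{x,y}$ is the union of $S(x,y)$ and the pieces crossed by $(x,y)$. For any $p$, the set $\hull{x,y}\setminus\{p\}$ meets only the directions at $p$ that contain $x$ or $y$.

Fix a root $o\in X$, and write $x\preceq y$ if $x\in S(o,y)$. This is a closed partial order. The predecessors of $y$ form the compact chain $S(o,y)$, and distances add along chains. Call $\pi_P(o)$ the \emph{foot} of $P$. By (F3), the immediate successors of $p$ are the points other than $p$ of the pieces with foot $p$.

A \emph{trunk} is a non-empty union of hulls $\hull{o,x}$. It contains all predecessors of its points. If it contains a point of a piece other than the foot, it contains the piece.

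\begin{lemma}\label{meet}
Let $m$ be the largest common predecessor of $x$ and $y$. Either $m\in S(x,y)$, or some piece with foot $m$ is crossed by $(o,x)$, $(o,y)$ and $(x,y)$.
\end{lemma}

\begin{proof}
Suppose that a path from $x$ to $y$ avoids $m$. A point of $S(m,x)$ off this path lies in $S(m,y)$, so it equals $m$. Thus $m$ is isolated in $S(m,x)$, and it is the foot of a piece $P$ crossed by $(o,x)$. We have $\pi_P(y)\ne m$ by (F2), and $\pi_P(y)\neq\pi_P(x)$ by maximality of $m$.
\end{proof}

\begin{lemma}\label{trunk}
Let $M$ be a trunk, let $x\notin M$, and let $m=\sup(S(o,x)\cap M)$.
\begin{enumerate}
\item If $m\notin M$, then $m$ is the limit of an increasing sequence $m_k\in M$, and $M\cup\{m\}$ is a trunk. For each $y\in M$ we have $m_k\in S(y,m)$ for large $k$.
\item If $m\in M$, the direction at $m$ containing $x$ is disjoint from $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
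(1) Each piece crossed by $(o,m)$ is crossed by some $(o,m_k)$. For $y\in M$ we have $m\not\preceq y$. Hence $m_k\not\preceq y$ for large $k$, and then $m_k\in S(y,m)$.

(2) Suppose that $y\in M$ lies in that direction. Then $m$ is the largest common predecessor of $x$ and $y$, and $m\notin S(x,y)$. The piece $P$ given by Lemma~\ref{meet} lies in $M$, although $m\prec\pi_P(x)\preceq x$. This contradicts the definition of $m$.
\end{proof}

\begin{lemma}\label{cont}
Let $F$ be a map from $X$ to a metric space which is continuous on each piece. Suppose that for each $\e>0$ there is $\delta>0$ such that $z\preceq y$ and $d(z,y)<\delta$ imply $d(Fz,Fy)<\e$. Then $F$ is continuous.
\end{lemma}

\begin{proof}
Fix $x$, let $d(x,y)<\delta/2$, and apply Lemma~\ref{meet}. In the first case $d(Fx,Fy)<2\e$. In the second, let $x',y'$ be the projections of $x,y$ to the piece. Then $d(x',y')\le d(x,y)$ and $d(Fx,Fy)<2\e+d(Fx',Fy')$. If $d(m,x')<\delta/2$, comparing with $Fm$ gives $d(Fx',Fy')<2\e$. Only finitely many pieces crossed by $(o,x)$ have $d(m,x')\geq\delta/2$. For these, $d(Fx',Fy')<\e$ once $y$ is close enough to $x$.
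\end{proof}

\section{The topological type of a tree-graded cone}

If neither cone in Theorem~\ref{main} has pieces, both are real trees of valency $\cc$, by \cite[Proposition 6.1]{DS} and \cite[Corollary 5.9]{Si1}. They are then isometric \cite{DP}. If exactly one has pieces, both sides of the equivalence fail. So we assume that both have pieces.

\subsection{Prescribing geodesics}\label{patterns}

Let $X=C(G,\nu)$ have a cut-point and a piece, and let $o=[e]$. By homogeneity every point is a cut-point and lies in a piece.

\begin{lemma}\label{many}
If $x\ne p$, the orbit of $x$ under the stabiliser of $p$ in $\widehat G$ meets $\cc$ directions at $p$.
\end{lemma}

\begin{proof}
We may take $p=o$. Given $n\in\N$ and a small $\e>0$, we first find $g_1,\dots,g_n\in\widehat G$ with $d(o,g_io)<\e$ such that, for $i\ne j$, every path from $g_ix$ to $g_jx$ comes within $3\e$ of $o$.

Suppose that $\pi_P(x)=o$ for every piece $P\ni o$. Fix one such $P$, and let the $g_io$ be distinct points of $P$ near $o$. Applying the assumption to $g_i^{-1}P$ gives $\pi_P(g_ix)=g_io$, and (F2) applies.

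Otherwise $z=\pi_P(x)\ne o$ for some piece $P\ni o$, and we assume $2\e<d(o,z)$. Pieces are nowhere dense, because each $y\in P$ is a cut-point of $X$ while $P\setminus\{y\}$ lies in one direction. So we can choose the $g_i$ successively, with $g_io$ near $o$ and the pieces $P_i=g_iP$ distinct. The points $u=\pi_{P_i}(P_j)$ and $v=\pi_{P_j}(P_i)$ lie on $[g_io,g_jo]$, so $u\ne g_iz$ and $v\neq g_jz$. The geodesic $[g_jx,g_jz]$ projects to $g_jz$ in $P_j$, so it misses $P_i$. Therefore $\pi_{P_i}(g_jx)=u\ne\pi_{P_i}(g_ix)$, and all the paths in question contain $u$.

Let $\tilde x$ represent $x$. For each finite $n$ we thus have $g_1,\dots,g_n$ with $|g_i|\le\nu/n$ and $\sigma_n(g_i\tilde x,e,g_j\tilde x)$ for $i\ne j$. By overspill the same holds for some infinite $n$. These $g_i$ fix $o$, and by \eqref{sep} the points $g_ix$ lie in distinct directions.
\end{proof}

A \emph{gap} of a compact set $C\subset\R$ is a bounded component of its complement.

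\begin{lemma}\label{realise}
Let $C\subseteq[0,\ell]$ be compact and contain $0$ and $\ell>0$. For each gap $I=(a,b)$, let $u_I,v_I$ be points of a common piece with $d(u_I,v_I)=b-a$. Fix $p\in X$ and fewer than $\cc$ directions at $p$. Then there are a point $y$ outside these directions, a surjective isometry $\gamma:C\to S(p,y)$ with $\gamma(0)=p$, and elements $g_I\in\widehat G$ with $g_Iu_I=\gamma(a)$ and $g_Iv_I=\gamma(b)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{many} we may take $p=o$ and ignore the forbidden directions. Let $C'\subseteq C$ be countable and dense, containing $0,\ell$ and the endpoints of the gaps. We look for elements $g_I$ as stated and an isometric embedding $\gamma$ of $C'$ with $\gamma(0)=o$ and image in $S(o,\gamma(\ell))$. By \eqref{sep} this amounts to countably many internal conditions.

By saturation it suffices to treat a finite subset $0=t_0<\dots<t_n=\ell$ of $C'$. Given $\gamma(t_k)$, take points $u,v$ at distance $t_{k+1}-t_k$, using $u_I,v_I$ if $(t_k,t_{k+1})$ is a gap $I$. Lemma~\ref{many} gives $g$ with $gu=\gamma(t_k)\prec gv$. Put $\gamma(t_{k+1})=gv$.

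Now extend $\gamma$ to $C$ by completeness and let $y=\gamma(\ell)$. Then $\gamma(C)\subseteq S(o,y)$. Equality holds, since a further point would separate some $\gamma(a)$ from $\gamma(b)$, and these lie in a common piece.
\end{proof}

\subsection{The condition is necessary}

Let $F:X_0\to X_1$ be a homeomorphism, and choose roots that correspond under $F$. Then $F$ preserves the order, the pieces and their feet. Write $\bar d=\min\{1,d\}$ and, for $p\in X_0$, set
\begin{align*}
a_p(r)&=\sup\{\bar d(Fp,Fy):y\succeq p,\ \bar d(p,y)\le r\},\\
b_p(r)&=\sup\{\bar d(p,y):y\succeq p,\ \bar d(Fp,Fy)\le r\}.
\end{align*}
Both tend to $0$ with $r$. Since distances add along chains,
\begin{equation}\label{near}
p\preceq q,\quad d(p,q)\le r,\quad d(Fp,Fq)\le r\ \Longrightarrow\ a_q(r)\le a_p(2r),\quad b_q(r)\le b_p(2r).
\end{equation}
Call $p$ an \emph{$a$-point with constant $\lambda$} if $a_p(r)\le\lambda r$ for all $r$. Define $b$-points likewise.

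\begin{lemma}\label{lippoint}
For each $q\in X_0$ there are $a$-points $p\succeq q$ and $b$-points $p\succeq q$ arbitrarily close to $q$.
\end{lemma}

\begin{proof}
By symmetry we treat $a$-points. Let $r>0$ be so small that $d(q,x)\le r$ implies $d(Fq,Fx)<1$, and let $\lambda=2/r$. The set
\[A=\{x\succeq q: d(q,x)\le r,\ d(Fq,Fx)\ge\lambda d(q,x)\}\]
is closed, contains $q$, and lies within $r/2$ of $q$. By completeness every chain in $A$ has an upper bound in $A$, so $A$ has a maximal element $p$. Suppose that $y\succeq p$ and $\bar d(Fp,Fy)>\lambda\bar d(p,y)$. Then $0<d(p,y)<r/2$, and adding distances gives $y\in A$. This contradicts maximality.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{main}]
We choose scales $\theta_m$ and, for each word $w=w_1\cdots w_m$ in the letters $a,b$, a $w_m$-point $p_w$ with constant $\lambda_w$. Put $\theta_m=1$ for $m\le0$, and start with any $a$-point and any $b$-point. Given the points for words of length $m$, choose $0<\theta_m\le\theta_{m-1}/2$ so that, for all these words,
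\[a_{p_w}(2\theta_m)\le\theta_{m-1},\qquad b_{p_w}(2\theta_m)\le\theta_{m-1},\qquad\lambda_w\le\theta_{m-1}/\theta_m.\]
If the next letter equals $w_m$, keep the same point and constant. If not, use Lemma~\ref{lippoint} to pick the new point above $p_w$ and within $\theta_m/2$ of it, with the same bound for their images under $F$.

Let $L=2/\theta_1$ and $\Omega(r)=\inf_{m\geq1}(\theta_{m-3}+r/\theta_m)$. This is a gauge with $\Omega(\theta_m)\ge\theta_{m-3}$. Given gauges with $\max\{\alpha,\beta\}\ge\Omega$, choose an infinite word such that
\[w_m=b\Rightarrow\alpha(\theta_{m+1})\ge\theta_{m-2},\qquad w_m=a\Rightarrow\beta(\theta_{m+1})\ge\theta_{m-2}.\]
The points $p_m=p_{w_1\cdots w_m}$ increase to a point $p$, with $d(p_m,p)\le\theta_m$ and $d(Fp_m,Fp)\le\theta_m$.

We claim that $a_p(r)\le L\alpha(r)$. This is clear for $r\ge\theta_1$, so let $\theta_{m+1}\le r\le\theta_m$ with $m\ge1$. By \eqref{near}, $a_p(r)\le\theta_{m-1}$. If $w_m$ or $w_{m+1}$ is $b$, then $\alpha(r)\ge\theta_{m-1}$ and we are done. Otherwise let $k$ be least with $w_k=\dots=w_{m+1}=a$. Then $p_{m+1}=p_k$, so \eqref{near} gives $a_p(r)\le2r\theta_{k-1}/\theta_k$. For $k=1$ this bound is $Lr$. For $k>1$ we have $w_{k-1}=b$, so $\alpha(\theta_k)\ge\theta_{k-1}$, and concavity gives $\alpha(r)\ge r\theta_{k-1}/\theta_k$. This proves the claim. Symmetrically, $b_p\le L\beta$.

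Thus $F$ has type $(L\alpha,L\beta)$ on every piece with foot $p$, pointed at $p$. By homogeneity and Lemma~\ref{many}, every pointed piece of $X_0$ is isometric to one of these. Likewise every pointed piece of $X_1$ is isometric to one with foot and basepoint $Fp$.
\end{proof}

\subsection{The condition is sufficient}

Let $L,\Omega$ be as in Definition~\ref{matched}, and root $X_i$ at $o_i$. We choose the map on each piece according to a clock, which adds up the distances travelled from the roots in the two cones.

\step{Step 1. The clock.}
Choose disjoint Cantor sets $T_1,T_2,\ldots\subset\R/\Z$ of positive measure such that every arc contains some $T_j$ with $j$ odd and some with $j$ even. Choose $r_j>0$ with $4L\Omega(r_j)\le d(T_i,T_j)$ for all $i<j$, and put $L_j=\Omega(r_j)/r_j$. For $\tau\in\R$ let $\delta_j(\tau)$ be the distance from $\tau+\Z$ to $T_j$. Define gauges
\[\alpha_\tau(r)=\inf_{j\text{ odd}}\Big(L_jr+\frac{\delta_j(\tau)}{2L}\Big),\qquad\beta_\tau(r)=\inf_{j\text{ even}}\Big(L_jr+\frac{\delta_j(\tau)}{2L}\Big).\]
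We have $\max\{\alpha_\tau,\beta_\tau\}\ge\Omega$. Otherwise, for some $r$, the terms with indices $i<j$ are both less than $\Omega(r)$. Then $L_jr<\Omega(r)$, so $r<r_j$ by concavity. Hence $\delta_i(\tau)+\delta_j(\tau)<4L\Omega(r_j)$, which is impossible.

Call a homeomorphism from a pointed piece of $X_0$ to one of $X_1$ \emph{$\tau$-admissible} if it has type $(L\alpha_\tau,L\beta_\tau)$. By hypothesis, for every $\tau$, every pointed piece of either cone is the domain or the image of such a map.

Let $U$ be the image of $[\tau,\tau+u]$ in $\R/\Z$, and set
\[\Phi(\tau,u)=\sum_{j\text{ odd}}\frac{2^{-j}}{2LL_j+2}\,\mathrm{Leb}(T_j\cap U).\]
Define $\Psi$ in the same way using even $j$. Both functions are continuous, periodic in $\tau$, non-decreasing and $1$-Lipschitz in $u$, and positive for $u>0$. So $\eta(\e)=\min_\tau\min\{\Phi(\tau,\e),\Psi(\tau,\e)\}$ is positive for $\e>0$. Call a pair $(s,t)$ of non-negative numbers \emph{$\kappa$-balanced at $\tau$} if
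\[\Phi(\tau,s+t)\le\kappa s\quad\text{and}\quad\Psi(\tau,s+t)\le\kappa t.\]
This is a closed condition with the following properties.
\begin{enumerate}
\item[(B1)] If $(s,t)$ is $\kappa$-balanced at $\tau$ and $(s',t')$ at $\tau+s+t$, then $(s+s',t+t')$ is $\kappa$-balanced at $\tau$.
\item[(B2)] If $(s,t)$ is $\kappa$-balanced and $\min\{s,t\}<\eta(\e)/\kappa$, then $s+t<\e$.
\item[(B3)] $(s,s)$ is $1$-balanced at $\tau$, and so is $(|x|,|f(x)|)$ for $\tau$-admissible $f$.
\end{enumerate}
Only the last assertion needs proof. Let $s=\|x\|$, $t=\|f(x)\|$ and $u=|x|+|f(x)|$, so that $U$ has length at most $s+t$. If $j$ is odd and $T_j$ meets $U$, then $\delta_j(\tau)\le s+t$. Hence $t\le LL_js+(s+t)/2$, that is, $s+t\le(2LL_j+2)s$. Summing over $j$ gives $\Phi(\tau,u)\le s$. The bound for $\Psi$ is symmetric.

Finally, call $(s,t)$ \emph{tame} if, for every $\e>0$, $\min\{s,t\}<\eta(\e)/2$ implies $s+t\le3\e$. This condition is also closed.

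\step{Step 2. Mapping one hull.}
For a partial map $h$ from $X_0$ to $X_1$ and $z\preceq y$, write $\Delta(z,y)=(d(z,y),d(hz,hy))$.

\begin{lemma}\label{block}
Let $m\prec x$ in $X_0$, where $d(m,x)<\eta(1)$ or $x$ is an immediate successor of $m$. Fix $\tau\in\R$, $m'\in X_1$, and fewer than $\cc$ directions at $m'$. Then there are $x'\succ m'$ outside these directions and an order isomorphism $h:\hull{m,x}\to\hull{m',x'}$ taking crossed pieces homeomorphically onto crossed pieces. Moreover, $\Delta(m,y)$ is $7$-balanced at $\tau$ for all $y$, and $\Delta(z,y)$ is tame for all $z\preceq y$.
\end{lemma}

\begin{proof}
Identify $S(m,x)$ with a compact set $C\subseteq[0,\ell]$, and enumerate its gaps. A gap $I=(a_I,b_I)$ corresponds to a piece $P_I$, which we point at $a_I$. The gaps need not be well-ordered, so we first use only finitely many.

Define $t_n:C\to\R$ from left to right, starting with $t_n(0)=0$. Outside the first $n$ gaps let it grow with slope $1$. On reaching one of these gaps $I$, choose a map $f_{I,n}$ on $P_I$ that is admissible at time $\tau+a_I+t_n(a_I)$, and put $t_n(b_I)=t_n(a_I)+|f_{I,n}(b_I)|$. By (B1) and (B3), for $u\le v$ in $C$,
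\begin{equation}\label{bal}
(v-u,\,t_n(v)-t_n(u))\text{ is $1$-balanced at }\tau+u+t_n(u).
\end{equation}
If $\ell<\eta(1)$, then (B2) shows that the $t_n$ are bounded and equicontinuous. If $C$ has two points, we take $t_n$ independent of $n$. In both cases a subsequence converges to a continuous function $t_\infty$ satisfying \eqref{bal}. By (B2), $t_\infty$ is strictly increasing.

For each gap $I$ choose $n(I)$ so far along the subsequence that $f_I=f_{I,n(I)}$ is defined and
\[|t_{n(I)}(a_I)-t_\infty(a_I)|\le\min\{a_I,t_\infty(a_I)\},\qquad|e_I|\le\tfrac12\min\{b_I-a_I,\,t_\infty(b_I)-t_\infty(a_I)\}.\]
Here $e_I=|f_I(b_I)|-(t_\infty(b_I)-t_\infty(a_I))$. If $a_I=0$, both sides of the first inequality vanish. Put $t(u)=t_\infty(u)+\sum_{I\subseteq[0,u]}e_I$. For $u\le v$ in $C$,
\begin{equation}\label{err}
\big|t(v)-t(u)-(t_\infty(v)-t_\infty(u))\big|\le\tfrac12\min\{v-u,\,t_\infty(v)-t_\infty(u)\}.
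\end{equation}
So $t$ is continuous and strictly increasing, and $t(b_I)-t(a_I)=|f_I(b_I)|$. Apply Lemma~\ref{realise} to $t(C)$ and the pairs $f_I(a_I),f_I(b_I)$, forbidding also the direction of $o_1$. Define $h=\gamma\circ t$ on $C$ and $h=g_I\circ f_I$ on $P_I$. This is an order isomorphism of hulls of the required kind.

Let $y\in P_I$, $u=a_I$ and $n=n(I)$. The pair $(u+|y|,\,t_n(u)+|f_I(y)|)$ is $1$-balanced at $\tau$. We obtain $\Delta(m,y)$ from it by replacing $t_n(u)$ with $t(u)$, and
\[|t(u)-t_n(u)|\le\tfrac32\min\{u,t_\infty(u)\}\le\min\{\tfrac32u,\,3t(u)\}.\]
Since $\Phi,\Psi$ are $1$-Lipschitz, $\Delta(m,y)$ is $7$-balanced. For $y\in C$ argue in the same way with $t_\infty$.

If $z\prec y$, then $z\in C$. So $\Delta(z,y)$ is the sum of $(v-z,t(v)-t(z))$, for some $v\in C$, and of a pair as in (B3). By \eqref{bal}, \eqref{err} and (B2) it is tame.
\end{proof}

The same proof applies with the roles of the two cones exchanged.

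\step{Step 3. Back and forth.}
We consider order isomorphisms $h:M_0\to M_1$ between trunks which take the pieces in $M_0$ homeomorphically onto the pieces in $M_1$. Setting $\tau(y)=d(o_0,y)+d(o_1,hy)$, we also require:
\begin{enumerate}
\item[$(\dagger)$] for all $z\preceq y$ in $M_0$ there is $w\in S(z,y)$ such that $\Delta(z,w)$ is tame and $\Delta(w,y)$ is $7$-balanced at $\tau(w)$.
\end{enumerate}
By (B2), this implies:
\begin{enumerate}
\item[(U)] if one coordinate of $\Delta(z,y)$ is less than $\eta(\e)/7$, both are at most $4\e$.
\end{enumerate}
Suppose that $M_0$, and hence $M_1$, is a union of fewer than $\cc$ hulls. Given $x\notin M_0$, we extend $h$ to $M_0\cup\hull{o_0,x}$. Let $m$ be as in Lemma~\ref{trunk}.

Suppose first that $m\notin M_0$, and let $m_k\in M_0$ increase to $m$. By (U) the points $hm_k$ converge to some $m'$, whose strict predecessors are exactly the predecessors of the $hm_k$. We have $m'\notin M_1$, since otherwise (U) would give $h^{-1}m'=\lim m_k=m$. Put $h(m)=m'$. Then $h$ is continuous on the compact chain $S(o_0,m)$. So $(\dagger)$ for $(z,m)$ follows from $(\dagger)$ for $(z,m_k)$, by passing to a convergent subsequence of the points $w$.

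Now suppose that $m\in M_0$ and $m\neq x$. The chain $S(m,x)$ can be cut into finitely many parts, each a single gap or shorter than $\eta(1)$. By induction we may assume that there is one part. Each hull meets at most two directions at $h(m)$. So we can apply Lemma~\ref{block} at time $\tau(m)$, with $m'=h(m)$, forbidding all directions that meet $M_1$. The old and new maps together form an order isomorphism of trunks. Condition $(\dagger)$ holds by (B1) when $z\preceq m\prec y$, and with $w=y$ when $z,y\in\hull{m,x}$.

In the same way we can add any point to $M_1$. Our requirements pass to increasing unions. Enumerate $X_0\sqcup X_1$ in order type $\cc$, start with $o_0\mapsto o_1$, and add one point at each stage. At stage $\xi$ at most $|\xi|+\aleph_0<\cc$ hulls have been used, so the recursion continues. It produces a bijection $F:X_0\to X_1$. By (U) and Lemma~\ref{cont}, both $F$ and $F^{-1}$ are continuous. This completes the proof of Theorem~\ref{main}.\qed

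\begin{rem}\label{isom}
Suppose that all the admissible maps are taken from a given family of isometries. Then $t(u)=u$ in Lemma~\ref{block}, so $F$ preserves distances along chains and within pieces. By Lemma~\ref{meet} it is an isometry. On each piece it is a member of the family, composed with a translation. This is the form of the uniqueness theorems of \cite{OS,Si2} that we will need in Section~\ref{ex}.
\end{rem}

\subsection{Relatively hyperbolic groups and circles}

\begin{lemma}\label{flex}
If $P$ is flexible and $f:P\to Q$ is a pointed homeomorphism, then $\{P\}$ and $\{Q\}$ are matched.
\end{lemma}

\begin{proof}
Gauges satisfy $\alpha(\lambda r)\le\lambda\alpha(r)$ for $\lambda\geq1$. So being matched is unaffected by uniformly bilipschitz changes of metric, and we use the metric in the definition of flexibility. Choose a gauge $\omega$ such that $f$ has type $(\omega,\omega)$, and put $\Omega=\omega\circ\omega$. If $\max\{\alpha,\beta\}\ge\Omega$, then $\alpha\circ\beta\ge\Omega$.

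Take $g$ with $|g(x)|=\omega^{-1}(\alpha(|x|))$, and let $t=\|fg(x)\|$. Then $t\le\alpha(\|x\|)$. If $|g(x)|\le1$, then $\alpha(|x|)\le\Omega(t)\le\alpha(\beta(t))$, so $|x|\le\beta(t)$. Otherwise $t\ge\omega^{-1}(1)$. Hence $fg$ has type $(L\alpha,L\beta)$ with $L=1/\omega^{-1}(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{relhyp}]
(1) By \cite{DS}, $C(G_i,\nu_i)$ is tree-graded with respect to proper subsets which are uniformly bilipschitz copies of the members of $\mathcal C_i$, and all members occur. So it has cut-points, and its pieces are the pieces of these copies. Apply Theorem~\ref{main}.

(2) Finite unions of matched families are matched, so we treat one pair at a time. If the two spaces have cut-points, their pointed pieces are matched by Theorem~\ref{main}. Otherwise each space is its own only piece, and by homogeneity basepoints do not matter. A homeomorphism that is bilipschitz at the basepoint has type $(Lr,Lr)$ for some $L$. In the remaining case use Lemma~\ref{flex}.

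(3) By \cite{Pa}, a cone of a virtually nilpotent group of Hirsch length $h$ is bilipschitz to a Carnot group homeomorphic to $\R^h$. Its dilations $\delta_\lambda$ show that it is flexible: take $g(x)=\delta_{\phi(|x|)/|x|}(x)$. So (2) gives sufficiency. Necessity holds because homeomorphisms preserve pieces and their dimensions.
\end{proof}

\begin{cor}\label{circles}
Let $X_0,X_1$ be cones of groups which have cut-points and pieces, and suppose that all pieces are circles. They are homeomorphic if and only if both or neither of them contain arbitrarily short circles.
\end{cor}

\begin{proof}
Maps of type $(L\Omega,L\Omega)$ and their inverses take short circles to short circles, which gives necessity. Any two circles of length at least $c$ are related by a homeomorphism that is isometric on the arc of length $c/2$ centred at the basepoint. This handles circles of length bounded below.

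Suppose that both cones contain arbitrarily short circles. In each, choose circles of diameters $1\geq\rho_1>\rho_2>\cdots\to0$. Take $\Omega$ with $\Omega(\rho_{k+1})\ge\rho_k$ for both sequences. Consider a circle of $X_0$ with diameter in $[\rho_{k+1},\rho_k]$, for the sequence of $X_1$. Map it by a homothety to the circle of diameter $\rho_k$ if $\alpha(\rho_{k+1})\ge\rho_k$, and to the one of diameter $\rho_{k+1}$ otherwise. By concavity this map has type $(\alpha,\beta)$. The circles of $X_1$ are treated symmetrically.
\end{proof}

\section{Homeomorphic pieces are not enough}\label{ex}

\subsection{The group}
In the free group $F_2$ on $\mathsf x,\mathsf y$ let
\[R_j=\mathsf x^j\mathsf y\,\mathsf x^j\mathsf y^2\cdots\mathsf x^j\mathsf y^{m_j},\qquad m_j=\lfloor2^{(j+1)/2}\rfloor,\]
so that $|R_j|=(1+o(1))2^j$. A subword $\mathsf y\mathsf x^j\mathsf y^i\mathsf x$ determines both the relator and the position in it. Hence the overlaps in $R_j$ (the ``pieces'' of small cancellation theory) have length $O(2^{j/2})$. For large $j_0$, the presentation $Q=\langle\mathsf x,\mathsf y\mid R_j,\ j\ge j_0\rangle=F_2/\mathcal R$ is $C'(1/12)$ and has no proper powers. We use these standard facts \cite{LS,St,GS}.
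\begin{enumerate}
\item[(a)] Each $w\in\mathcal R$ is a product of conjugates of relators $R_j^{\pm1}$ of total length at most $2|w|$. Indeed, by Greendlinger's lemma each step of Dehn's algorithm can be chosen to shorten the word by more than half the relator used.
\item[(b)] Relator loops are isometrically embedded in the Cayley graph, and the relators of length at most $r$ define an $O(r)$-hyperbolic group.
\item[(c)] $\mathcal R/[F_2,\mathcal R]$ is free abelian on the $R_j$.
\item[(d)] In a disc diagram with at least two cells, $\sum_\Pi(6-2e(\Pi)-i(\Pi))\ge6$, where $e$ and $i$ count the exterior and interior arcs of a cell.
\end{enumerate}
Choose an integer sequence $\psi(j)>j$ whose increments lie in $\{1,2\}$ and contain every finite word in $1,2$ as a consecutive block. Then $k_j=2^{\psi(j)-j}$ tends to infinity. Set
\[H=\langle\mathsf x,\mathsf y\mid[R_j,\mathsf x],\ [R_j,\mathsf y],\ R_j^{k_j},\ j\geq j_0\rangle.\]
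By (c), the kernel of $H\to Q$ is the central subgroup $Z=\bigoplus_j\Z/k_j\Z$. By (a), the word length of $(z_j)\in Z$ is within a factor $2$ of $\sum_j|z_j||R_j|$, where $|z_j|$ is the distance to $k_j\Z$. We give $Z$ this weighted metric. Up to bilipschitz equivalence, we need only consider scaling factors $\nu=2^n$ with $n$ an infinite integer.

\subsection{The cones of $Q$}
In $B=C(Q,\nu)$, a \emph{limit circle} is the limit of a loop labelled $R_{n+i}$ with $i\in\Z$. It is a circle of length $2^i$.

\begin{lemma}\label{Qcone}
The pieces of $B$ are the limit circles, and each comes from a unique relator loop.
\end{lemma}

\begin{proof}
Call a path \emph{polygonal} if it is a finite concatenation of limits of internal geodesics. Let $\sigma$ be a simple closed polygonal path. After inserting sides of length $o(\nu)$, it is the limit of an internal geodesic $N$-gon with $N$ finite. Fill this by a diagram whose cells have least total perimeter. The diagram is reduced, and by (a) the total perimeter is $O(\nu)$.

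If all cells had length $o(\nu)$, then by (b) each side would lie within $o(\nu)$ of the others, and $\sigma$ would not be simple. So some cell $\Pi$ has length comparable to $\nu$.

The boundary of the disc component containing $\Pi$ consists of at most $N$ geodesics. A positive term in (d) comes from a cell with $e=1$ and $i\le3$. The exterior arc of such a cell is longer than half the cell, so it contains a corner. There are thus at most $N$ positive terms, each at most $3$, and so $\Pi$ has at most $3N$ arcs. Its interior arcs are overlaps, of length $o(\nu)$. Hence the limit circle of $\Pi$ lies in $\sigma$, and so equals $\sigma$. Moreover, $\Pi$ shares a subpath of length comparable to $\nu$ with each side whose limit is not a point.

Suppose that the limit circles of relator loops $\Pi_1,\Pi_2$ have two common points. We can then form $\sigma$ from an arc of each. The cell $\Pi$ shares with both loops a path longer than any overlap, so $\Pi_1=\Pi=\Pi_2$.

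Now let $\gamma$ be a polygonal arc with endpoints in a piece $P$. For each interior point $z$ of $\gamma$, some polygonal path joins the endpoints and avoids $z$. So a neighbourhood of $z$ in $\gamma$ lies on a simple closed polygonal path, that is, on a limit circle. By the previous paragraph, all of $\gamma$ lies on one limit circle $c$, and $c\subseteq P$ by (F1). If there were $w\in P\setminus c$, we could take an arc going from $w$ to a nearest point of $c$ and then along $c$. It would lie on a limit circle sharing an arc with $c$, which is impossible. So $P=c$. Conversely, every limit circle lies in a piece by (F1).
\end{proof}

The relators therefore orient the pieces of $B$ in a $\widehat Q$-invariant way, and every length $2^i$ occurs. By Remark~\ref{isom}, any two of the cones $C(Q,2^n)$ are related by an isometry preserving all these orientations.

\subsection{The cones of $H$}
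Let $A$ be an abelian group with an invariant metric. An \emph{$A$-bundle} over $B$ is a complete metric space $E$ with an isometric $A$-action and a $1$-Lipschitz surjection onto $B$ whose fibres $E_b$ are the orbits. We require that $d(x,ax)$ be uniformly comparable to $|a|$, and that every geodesic of $B$ have a $1$-Lipschitz lift. The bundle has \emph{holonomy} $a$ along a circle if a positive unit speed parametrisation of the circle has a $1$-Lipschitz lift from some $x$ to $ax$. The next lemma extends the product theorem of \cite{OOS}, in which the base is a tree.

\begin{lemma}\label{bundle}
Two $A$-bundles $E,E'$ over $B$ with a common holonomy along each piece are bilipschitz equivalent.
\end{lemma}

\begin{proof}
Let $h$ be an equivariant map from $E$ to $E'$, defined over $M\subseteq B$ and covering the identity. Call it \emph{$\Lambda$-good} if for all $b,b'\in M$ there are $x\in E_b$ and $x'\in E_{b'}$ with
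\[d(x,x')+d(hx,hx')\le\Lambda d(b,b').\]
By equivariance $x$ can be prescribed. So the condition for $(b,b')$ and $(b',b'')$ implies it for $(b,b'')$, if $b'$ lies on a geodesic from $b$ to $b''$. Also, any $y\in E_{b'}$ is $ax'$ with $|a|=O(d(x,y))$. Hence $h$ is Lipschitz and, symmetrically, so is its inverse. The constants depend only on $\Lambda$ and the bundles.

Suppose that $h$ is given over a point $m$. We extend it over a hull $\hull{m,b}$. Lifting $[m,b]$ to both bundles defines a $2$-good extension over $[m,b]$. Over a crossed circle $c$, the lifts with common holonomy define a $2$-good map $h_c$. Over the arc $c\cap[m,b]$ we have $h=a(\cdot)h_c$ for a uniformly Lipschitz function $a$ with values in $A$. This arc is at most half of $c$, so it is a $1$-Lipschitz retract of $c$. Use the retraction to extend $a$, and hence $h$, over $c$. The resulting map over $\hull{m,b}$ is $\Lambda$-good, for a constant $\Lambda$ depending only on the bundles.

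By Zorn's lemma there is a maximal $\Lambda$-good map $h$ over a trunk $M$. If $M\ne B$, apply Lemma~\ref{trunk}. In case (2), extend $h$ over a hull as above. In case (1), choose $x_k\in E_{m_k}$ successively to witness goodness. The sequences $x_k$ and $hx_k$ are Cauchy, and matching their limits extends $h$ over $m$. By Lemma~\ref{trunk} both extensions are $\Lambda$-good, a contradiction.
\end{proof}

Let $J=\{j\in{}^*\N:\psi(j)-n\text{ is finite}\}$. This set has order type $\Z$, and $n-j$ is infinite for $j\in J$.

\begin{prop}\label{Hcone}
There is a space $Y$, independent of $n$ and of the ultrafilter, such that $C(H,2^n)$ is bilipschitz equivalent to $Y\times K\times V$. Here $K$ is the $\ell^1$-sum of circles of lengths $2^{\psi(j)-n}$, $j\in J$, and $V$ is a Banach space of density $\cc$. Compact subsets of $Y$ have dimension at most one.
\end{prop}

\begin{proof}
Let $A=C(Z,\nu)$ and $D=\{(z_i)\in\Z^\Z:\sum|z_i|2^i<\infty\}$. Reading off the coordinates indexed by $n+\Z$ and by $J$ gives a $1$-Lipschitz homomorphism $A\to D\times K$. It has an obvious isometric section on finitely supported elements, which extends by completeness. So $A$ is bilipschitz isomorphic to $D\times K\times V$, where $V$ is the kernel.

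Fix $j_1\in J$ and consider an element of $V$. By overspill there is an infinite $k$ such that the coordinates within $k$ of $j_1$ or of $n$ contribute $o(\nu)$ to its length. The coordinates above $n+k$ vanish, and those below $j_1-k$ contribute $o(\nu)$. So the element has a representative supported on $[j_1+k,n-k]$. On this interval $k_j|R_j|\gg\nu$ and $\sum|R_j|\ll\nu$. We can therefore lift the coordinates to integers, multiply by a real number and round, with error $o(\nu)$. This makes $V$ a Banach space. The $\cc$ indices in the middle third of $[j_1,n]$ give unit vectors at mutual distance $2$, so $V$ has density $\cc$.

As $Z$ is central, $E=C(H,\nu)$ is an $A$-bundle over $B$. Indeed, edge paths in $Q$ lift to $H$ with the same length, so any finite subdivision of a geodesic lifts, and saturation lifts the whole geodesic. The holonomy along circles of length $2^i$ is the $i$-th basis element of $D$. The quotient $E/(K\times V)$ is a $D$-bundle with the same holonomy.

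Let $Y$ be this quotient for one fixed $n$ and one fixed ultrafilter. For any other choice, identify the two bases by an isometry that preserves orientations. Then $E$ and $Y\times K\times V$ are $A$-bundles with the same holonomy, and Lemma~\ref{bundle} applies.

Any two points of $B$ are separated by at most two points, so compact subsets of $B$ have dimension at most one. The fibres of $Y\to B$ are copies of $D$, hence totally disconnected. The last claim follows from Hurewicz's theorem on maps that lower dimension \cite{HW}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
\step{All cones of $H$ are homeomorphic.}
Banach spaces of density $\cc$ are homeomorphic to one another \cite{To}. Write $K=K^-\times K^+$, where $K^-$ collects the circles of length at most $1$. These lengths are summable, so $K^-$ is homeomorphic to $(S^1)^\N$. Two spaces $K^+$ are related by coordinatewise homeomorphisms that are isometric on $[-1/4,1/4]$. Near any given point this map is isometric in all but finitely many coordinates, and so is its inverse, so it is a homeomorphism. Proposition~\ref{Hcone} now gives the claim. It also shows that the cones of $H$ have no cut-points.

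\step{The cones of $H*\Z$ are not.}
Let $N(\rho)$ be the number of circles in $K$ with length in $(2\rho,1]$. For $a\in[1,2]$ choose a sequence $u_1,u_2,\dots$ in $\{1,2\}$ with average $a$. Each initial segment, read backwards, occurs among the increments of $\psi$. So for a suitable $n$ the circles of $K^-$ have lengths $2^{-(u_1+\dots+u_i)}$, $i\ge0$. Then $N(\rho)\sim a^{-1}\log_2(1/\rho)$ as $\rho\to0$.

Suppose that the cones of $H*\Z$ at the scales chosen for $a$ and $a'$ are homeomorphic. Let $P=Y\times K^-\times K^+\times V$ with the maximum metric, and use primes for the objects belonging to $a'$. Theorem~\ref{relhyp}(1), with $\alpha(r)=r$ and $\beta=\Omega$, gives a pointed homeomorphism $f:P\to P'$ with $\|f(x)\|\le L\|x\|$.

For $\rho\le1/2$, let $\Gamma(\rho)\le\pi_1(P)$ be the image of the fundamental group of the closed $\rho$-ball. Such balls in $K^+\times V$ are contractible. Hence $\Gamma(\rho)$ is the product of a subgroup of $\pi_1(Y)$ and a subgroup $\Gamma^-(\rho)$ of $\pi_1(K^-)=\Z^\N$. The latter consists of the sequences supported on circles of length at most $2\rho$.

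Fix a small $\e>0$ such that $f^{-1}$ takes the $\e$-ball into the $1/2$-ball. For small $\rho$, let $W'\le\pi_1(P')$ be generated by the circles of $K'$ with length in $(2L\rho,\e]$. It is free abelian of rank $N'(L\rho)-O(1)$, and it meets $\Gamma'(L\rho)$ trivially. So $W=f_*^{-1}(W')$ lies in $\Gamma(1/2)$ and meets $\Gamma(\rho)$ trivially.

One-dimensional Peano continua have locally free fundamental groups \cite{CF}. Applying this to images of tori, we see that two commuting elements of $\pi_1(Y)$ generate a cyclic group. Thus $W$ has cyclic image in $\pi_1(Y)$, and the kernel embeds in $\Gamma^-(1/2)/\Gamma^-(\rho)\cong\Z^{N(\rho)}$. We obtain $N'(L\rho)\le N(\rho)+O(1)$, so $a\le a'$. By symmetry $a=a'$.
\end{proof}

\end{document}
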